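\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\xx}{\mathbf{x}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Roman{thmx}}

\title{Sharp Bounds on Subsets of Tensor Eigenpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study subschemes of zero-dimensional eigenschemes of tensors of order $d\ge3$ in $\p^n$. We compute the largest number of eigenpoints on a hypersurface of any given degree that does not contain them all. Moreover, we prove that every tensor with a finite eigenscheme is still determined by its eigenpoints after any $(d-1)^{n-1}-2$ of them are discarded. This number is optimal for all $n$ and $d$, even for symmetric tensors. In the plane, we list all forms that are not determined by their eigenscheme, and we characterize the large subschemes of finite eigenschemes. Our main tool is the recently proved Eisenbud--Green--Harris conjecture.
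\end{abstract}

\maketitle

\section{Introduction}
Many different matrices have the same eigenvectors. For tensors of higher order, whose eigenvectors were introduced by Lim \cite{Lim} and Qi \cite{Qi}, the picture changes: eigenvectors are so many that they lie in special position and they usually determine the tensor. In this paper we measure both phenomena exactly.

Let $n\ge2$ and $d\ge3$, and set $R=\C[x_0,\dots,x_n]$. As far as eigenvectors are concerned, a tensor in $(\C^{n+1})^{\otimes d}$ can be replaced by a partially symmetric one. So by a \emph{tensor of order $d$} we mean a tuple $T=(g_0,\dots,g_n)$ of forms of degree $d-1$. We regard $T$ and $\xx=(x_0,\dots,x_n)$ as column vectors. A symmetric tensor is a form $f\in R_d$, and it corresponds to $T=\nabla f$.

\begin{definition}
The \emph{eigenscheme} $E(T)\subseteq\p^n$ is the scheme cut out by the forms $x_ig_j-x_jg_i$. Its points are the \emph{eigenpoints} of $T$. We put $E(f)=E(\nabla f)$, and we write $T\equiv T'$ if $T'-T=h\xx$ for some form $h$.
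\end{definition}

\begin{remark}\label{rmk: q}
If $T'\equiv\lambda T$ with $\lambda\in\C^*$, then $E(T')=E(T)$. Let $q=x_0^2+\dots+x_n^2$. By \cite[Lemma 2.8]{BGV}, we have $\nabla f'\equiv\lambda\nabla f$ if and only if $f'=\lambda f+\mu q^{d/2}$ for some $\mu\in\C$. Here and below, $q^{d/2}$ stands for $0$ when $d$ is odd.
\end{remark}

Throughout the paper we use the notation
\[
e=d-1,\qquad m=d-2,\qquad w_j=1+e+\dots+e^j .
\]
A zero-dimensional eigenscheme has degree $w_n$, see \cite{CS}.

We start from two results of Beorchia, Galuppi and Venturello, which build on work of Abo, Seigal and Sturmfels \cite{ASS}. The first one \cite[Theorem A]{BGV} says that a general ternary form is determined by its eigenscheme, up to the ambiguity of Remark \ref{rmk: q}. Turatti \cite{Tur} extended it to all $n$. In the language of foliations, G\'omez-Mont and Kempf \cite{GK} had proved that a tensor with a reduced finite eigenscheme is determined by it, and Campillo and Olivares \cite{CO1,CO2} had removed the reducedness assumption. The latter authors also showed that a general tensor is determined by a suitable small subscheme of its eigenscheme \cite{CO3}. We ask how large a subscheme must be in order to determine the tensor, whatever the tensor and the subscheme are.

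The second result \cite[Theorem C]{BGV} characterizes reduced finite eigenschemes in $\p^2$. Its main condition is that no $kd$ points lie on a curve of degree $k$, for $2\le k\le d-1$. For irreducible curves in $\p^n$ this condition is shown to be necessary in \cite{BGV2}, and configurations in $\p^3$ are studied in \cite{BM}.

The paper is organized as follows. In Section \ref{sec: basic} we attach a monomial ideal to each subscheme of a finite eigenscheme. In Section \ref{sec: hyp} we find the optimal bound for hypersurfaces of any degree and dimension (Theorem \ref{thm: hyp} and Example \ref{ex: Fermat}).

\begin{thmx}\label{I}
Assume that $\dim E(T)=0$. Let $1\le k\le nm$ and write $k-1=rm+s$ with $0\le s<m$. If a hypersurface $X$ of degree $k$ does not contain $E(T)$, then
\[
\deg(E(T)\cap X)\le w_n-(e-s)e^{n-r-1}.
\]
The bound is attained for all $n$, $d$ and $k$. For $k\le d-1$ it applies to every hypersurface, and it reads $\deg(E(T)\cap X)\le ke^{n-1}+w_{n-2}$.
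\end{thmx}

For $k>nm$ the trivial bound $w_n-1$ is attained. In the plane, Theorem \ref{I} replaces $kd-1$ by $k(d-1)+1$. Section \ref{sec: common} contains our main result (Theorem \ref{thm: common} and Example \ref{ex: sharp}).

\begin{thmx}\label{II}
Let $T$ and $T'$ be tensors of order $d$, with $\dim E(T)=0$. If
\[
\deg(E(T)\cap E(T'))\ge w_n-(d-1)^{n-1}+2,
\]
then $T'\equiv\lambda T$ for some $\lambda\in\C$. For symmetric tensors $f$ and $f'$, this means that $f'=\lambda f+\mu q^{d/2}$. For all $n$ and $d$ the threshold is optimal, even among symmetric tensors.
\end{thmx}

For instance, if a cubic surface has exactly $15$ eigenpoints, then any $13$ of them determine it. In Section \ref{sec: ternary} we allow positive-dimensional eigenschemes, and we find all ternary forms for which the conclusion of \cite[Theorem A]{BGV} fails.

\begin{thmx}\label{III}
Let $f\in\C[x_0,x_1,x_2]_d$. There exists a form $f'\notin\langle f,q^{d/2}\rangle$ of degree $d$ with $E(f')=E(f)$ if and only if, up to adding a multiple of $q^{d/2}$, either
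\begin{enumerate}
\item $f=q^kc$, where $c$ is a quadratic form with $\dim E(c)=0$, or
\item $f=q^kxy^j$, where $j\ge2$, the line $V(y)$ is tangent to $V(q)$, and $V(x)$ is another line through the point of tangency.
\end{enumerate}
\end{thmx}

Finally, in Section \ref{sec: char} the optimal bounds give a version of \cite[Theorem C]{BGV} in which up to $d-4$ of the points may be missing.

\begin{thmx}\label{IV}
Let $d\ge4$. A zero-dimensional scheme $Z\subseteq\p^2$ of degree at least $d^2-2d+5$ is contained in the finite eigenscheme of some tensor of order $d$ if and only if
\begin{enumerate}
\item $\dim I_Z(d)\ge3$, and
\item $\deg(Z\cap C)\le k(d-1)+1$ for every curve $C$ of degree $k\le d-1$.
\end{enumerate}
In this case such an eigenscheme is unique.
\end{thmx}

We rely on one deep result, the Eisenbud--Green--Harris conjecture \cite{EGH1,EGH2}, which is proved in characteristic zero in the recent preprint \cite{OAI}. It is stated as Theorem \ref{thm: EGH}. Theorem \ref{III} and the sufficiency part of Theorem \ref{IV} do not depend on it.

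\section{Basic results on finite eigenschemes}\label{sec: basic}

An eigenscheme becomes a complete intersection once the eigenvalue is treated as a variable, as in \cite{CS} and \cite[Proposition 2.3]{BGV}. This complete intersection has an extra point, coming from the zero vector, which will be important for us.

In Sections \ref{sec: basic}, \ref{sec: hyp} and \ref{sec: common} we fix a tensor $T=(g_0,\dots,g_n)$ of order $d$ such that $E=E(T)$ has dimension zero. Let $S=R[t]$ and
\[
F_i=t^mx_i-g_i,\qquad J=(F_0,\dots,F_n),\qquad \widetilde E=V(J)\subseteq\p^{n+1}.
\]
Let $o=(0:\dots:0:1)$. Since $e\ge 2$, the linear part of $F_i$ at $o$ is $x_i$, so $o$ is a reduced isolated point of $\widetilde E$. Put $E'=\widetilde E\setminus\{o\}$. The identity $x_jF_i-x_iF_j=x_ig_j-x_jg_i$ shows that, on the chart $x_i=1$, the ideal $J$ is generated by the equations of $E$ and by $t^m-g_i$. Hence the projection from $o$ gives a finite map $\pi:E'\to E$, and
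\begin{equation}\label{eq: free}
\pi_*\oo_{E'}\text{ is locally free over $\oo_E$, with basis }1,t,\dots,t^{m-1}.
\end{equation}
In particular $\widetilde E$ is finite. So $F_0,\dots,F_n$ is a regular sequence, $J$ is saturated and $\deg\widetilde E=e^{n+1}=1+mw_n$. Moreover, a form of positive degree in $R$ vanishes on the scheme $E$ if and only if it belongs to $J$.

\begin{lemma}\label{lem: low}
The following statements hold.
\begin{enumerate}
\item\label{low1} No nonzero form of degree at most $e$ vanishes on $E$.
\item\label{low2} A form of degree $d$ vanishing on $E$ can be written as $lT$, where $l$ is a row of linear forms such that $l\xx=0$.
\item\label{low3} If $M$ is a row of elements of $R_2$ and $M\xx=MT=0$, then $M=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every nonzero linear combination of the $F_i$ involves $t$, which gives \eqref{low1}. An element of $J\cap R_d$ has the form $\sum(c_it-l_i)F_i$ with $c_i\in\C$ and $l_i\in R_1$. The coefficient of $t^{m+1}$ shows that all $c_i$ vanish, and then the coefficient of $t^m$ gives $\sum l_ix_i=0$. This proves \eqref{low2}.

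In \eqref{low3}, the row $M$ is a syzygy of a regular sequence, so $M=(F_0,\dots,F_n)N$ for a skew-symmetric matrix $N$ with entries in $S_{2-e}$. If $e>2$, then $N=0$. If $e=2$, then $N$ is constant and the coefficient of $t$ gives $\xx^\top N=0$, so again $N=0$.
\end{proof}

Let $B=\C[y_0,\dots,y_n]/(y_0^e,\dots,y_n^e)$. We order its nonzero monomials lexicographically, with $y_0>\dots>y_n$. An ideal of $B$ is \emph{lex} if it is spanned by monomials and, whenever it contains a nonzero monomial, it contains all larger monomials of the same degree.

\begin{theorem}[\cite{OAI,CL}]\label{thm: EGH}
Let $A$ be the quotient of $\C[y_0,\dots,y_n]$ by a regular sequence of $n+1$ forms of degree $e\ge2$. Every homogeneous ideal of $A$ has the same Hilbert function as a lex ideal of $B$.
\end{theorem}

Indeed, \cite{OAI} provides a monomial ideal of $B$ with the required Hilbert function, and the theorem of Clements and Lindstr\"om \cite{CL} replaces it by a lex ideal.

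\begin{proposition}\label{pro: lex}
Let $Y\subseteq E$ be a subscheme and let $\gamma=w_n-\deg Y$. Let $K\subseteq S/J$ be the saturated ideal of $\widetilde Y=\{o\}\sqcup\pi^{-1}(Y)$. Then there is a lex ideal $\bb\subseteq B$ such that
\[
\dim_\C\bb=m\gamma\quad\text{and}\quad\dim K_j=\sum_{i\le j}\dim\bb_i\ \text{ for every }j.
\]
\end{proposition}
\begin{proof}
Take $z\in S_1$ vanishing at no point of $\widetilde E$. It is a nonzerodivisor on $S/J$ and on $(S/J)/K$. Hence $K/zK$ is an ideal of $A=S/(J,z)$, and its part of degree $j$ has dimension $\dim K_j-\dim K_{j-1}$. We apply Theorem \ref{thm: EGH} to this ideal. For large $j$ we have $\dim K_j=\deg\widetilde E-\deg\widetilde Y$, which equals $m\gamma$ by \eqref{eq: free}.
\end{proof}

\section{Eigenpoints on hypersurfaces}\label{sec: hyp}

When $e$ is a prime power, the minors of the tensor $(x_0^e,\dots,x_n^e)$, read over $\mathbb F_e$, define the set $\p^n(\mathbb F_e)$. The largest number of points of this set on a hypersurface was found by Serre \cite{Serre} and S\o rensen \cite{Sor}. We show that their bounds hold for every finite complex eigenscheme. The proof begins with the count of monomials that Eisenbud, Green and Harris proposed for complete intersections \cite{EGH2}. That count suffices only for $s=0$, and in the other cases we improve it by means of the point $o$.

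\begin{theorem}\label{thm: hyp}
Let $1\le k\le nm$ and write $k-1=rm+s$ with $0\le s<m$. If $h\in R_k$ does not vanish on the scheme $E$, then
\[
w_n-\deg(E\cap V(h))\ge(e-s)e^{n-r-1}.
\]
\end{theorem}
\begin{proof}
Notice that $r\le n-1$. Let $\gamma$, $K$ and $\bb$ be given by Proposition \ref{pro: lex} for $Y=E\cap V(h)$. Put $b=m-s$ and $\nu=y_0^m\cdots y_{r-1}^my_r^s$. The largest monomial of $B$ of degree $k$ is $\nu y_r$, and the largest monomial of any smaller degree divides $\nu$. Since $h$ is a nonzero element of $K_k$, the ideal $\bb$ is nonzero in some degree at most $k$. Hence $\nu y_r\in\bb$. Up to a shift of degrees,
\begin{equation}\label{eq: principal}
(\nu y_r)\cong\C[y_r,\dots,y_n]/(y_r^b,y_{r+1}^e,\dots,y_n^e),
\end{equation}
and therefore
\begin{equation}\label{eq: first}
m\gamma\ge be^{n-r}.
\end{equation}
For $s=0$ this is our statement. From now on $s\ge1$, so that $1\le b<m$.

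We claim that $\bb$ is strictly larger than $(\nu y_r)$ in some degree at most $k+b$. Suppose not, and let $\Gamma\subseteq\widetilde E$ be the scheme defined by $I=J:h$. Multiplication by $h$ identifies $S/I$ with the ideal of $S/J$ generated by $h$. So $\deg\Gamma=m\gamma$, and $o\notin\Gamma$ because $h$ vanishes at the reduced point $o$. The ideal generated by $h$ is contained in $K$, thus Proposition \ref{pro: lex} and \eqref{eq: principal} give
\[
\dim(S/I)_j\le\dim K_{k+j}=\dim\big(\C[y_r,\dots,y_n,z]/(y_r^b)\big)_j\quad\text{for }j\le b.
\]
For $j=1$ we find $r$ independent linear forms in $I$. For $j=b$ we find a form of degree $b$ in $I$ which is not in the ideal they generate. These $r+1$ forms define a complete intersection $X\subseteq\p^{n+1}$ of dimension $n-r$ and degree $b$, which contains $\Gamma$.

We show that $o\in X$. Let $a=\sum_{i\le j}a_it^i\in I$ be a form of degree $j<m$, with $a_i\in R_{j-i}$. Since $ah$ vanishes on $E'$, by \eqref{eq: free} every $a_ih$ vanishes on $E$. As $a_j$ is a constant and $h$ does not vanish on $E$, we get $a(o)=a_j=0$. The equations of $X$ have degree at most $b<m$, hence $o\in X$.

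Since $\widetilde E$ is finite, $n-r$ general linear combinations of the $F_i$ cut on $X$ a finite scheme of degree $be^{n-r}$. It contains $\Gamma\sqcup\{o\}$, so $m\gamma+1\le be^{n-r}$. This contradicts \eqref{eq: first} and proves the claim.

If $\bb$ is nonzero in a degree smaller than $k$, then $\nu\in\bb$. Otherwise, for some $j\in\{0,\dots,b\}$ it contains a monomial of degree $k+j$ which is not a multiple of $\nu y_r$. The largest such monomial is $\nu y_{r+1}^{j+1}$, which is nonzero because $j+1\le m$. In both cases $\nu y_{r+1}^{b+1}\in\bb$. This monomial has $se^{n-r-1}$ nonzero monomial multiples outside $(\nu y_r)$. We conclude that
\[
m\gamma\ge(m-s)e^{n-r}+se^{n-r-1}=m(e-s)e^{n-r-1}.\qedhere
\]
\end{proof}

For $k\le e$ the right-hand side in Theorem \ref{thm: hyp} equals $(e-k+1)e^{n-1}$, and by Lemma \ref{lem: low}\eqref{low1} the theorem applies to every nonzero $h$. The next example completes the proof of Theorem \ref{I}.

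\begin{example}\label{ex: Fermat}
Let $f=x_0^d+\dots+x_n^d$ and let $\Lambda=\{c\in\C\mid c^e=c\}$. The eigenpoints of $f$ are the $w_n$ points that have a representative in $\Lambda^{n+1}$, so $E(f)$ is reduced. Choose distinct $c_1,\dots,c_s\in\Lambda$. The form
\[
x_0\prod_{i=1}^r(x_i^m-x_0^m)\prod_{j=1}^s(x_{r+1}-c_jx_0)
\]
has degree $k$. It is nonzero exactly at the eigenpoints with $x_0=1$, $x_1=\dots=x_r=0$ and $x_{r+1}\notin\{c_1,\dots,c_s\}$. There are $(e-s)e^{n-r-1}$ of them. For $k>nm$, the form $x_0^{k-nm}\prod_{i=1}^n(x_i^m-x_0^m)$ is nonzero at a single eigenpoint.
\end{example}

\begin{remark}\label{rmk: degree d}
If $u\in R_d$ does not vanish on $E$, then it generates an ideal of $\oo_E$ of length at least $me^{n-2}$. For $m\ge2$ this is Theorem \ref{thm: hyp} with $(r,s)=(1,1)$. For $m=1$ and $n\ge3$ it is the case $(r,s)=(2,0)$, and for $m=1$ and $n=2$ it is trivial.
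\end{remark}

\section{Common eigenpoints of two tensors}\label{sec: common}

Let $T'=(g_0',\dots,g_n')$ be any other tensor of order $d$. Remark \ref{rmk: degree d}, applied to a single minor of $T'$, bounds the degree of $E\cap E(T')$. To reach the optimal bound we have to use the relations among the minors. For a linear form $y=\sum c_ix_i$ we put $g'_y=\sum c_ig'_i$, and we define
\[
\omega(y,z)=yg'_z-zg'_y\in R_d\qquad\text{for }y,z\in R_1.
\]
The map $\omega$ is bilinear and alternating, its values cut out $E(T')$, and
\begin{equation}\label{eq: koszul}
\ell\,\omega(y,z)-y\,\omega(\ell,z)+z\,\omega(\ell,y)=0\qquad\text{for all }\ell,y,z\in R_1.
\end{equation}
First we prove that a few of the minors are enough to recognize $T$. This refines the uniqueness theorem of \cite{CO2}.

\begin{lemma}\label{lem: two}
Let $y_1,y_2\in R_1$ be linearly independent. If $\omega(y_1,z)$ and $\omega(y_2,z)$ vanish on $E$ for every $z\in R_1$, then $T'\equiv\lambda T$ for some $\lambda\in\C$.
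\end{lemma}
\begin{proof}
By Lemma \ref{lem: low}\eqref{low2} there are square matrices $L_1,L_2$ and a row $v$, all with entries in $R_1$, such that
\begin{equation}\label{eq: L}
y_iT'-g'_{y_i}\xx=L_iT,\qquad\omega(y_1,y_2)=vT,\qquad L_i\xx=0,\qquad v\xx=0.
\end{equation}
Then the matrix $y_2L_1-y_1L_2-\xx v$ annihilates both $T$ and $\xx$. By Lemma \ref{lem: low}\eqref{low3},
\[
y_2L_1-y_1L_2=\xx v.
\]
Since $n\ge2$, some $x_i$ lies outside the prime ideal $(y_1,y_2)$. Hence $v=y_2v_1-y_1v_2$ for constant rows $v_1$ and $v_2$. We obtain $y_2(L_1-\xx v_1)=y_1(L_2-\xx v_2)$, so $L_1=\xx v_1+y_1C$ for a constant matrix $C$.

The condition $L_1\xx=0$ becomes $y_1C\xx=-(v_1\xx)\xx$. So the general vector is an eigenvector of $C$, and $C$ is a scalar $\lambda$. Now \eqref{eq: L} gives $y_1(T'-\lambda T)=p\xx$, with $p=g'_{y_1}+v_1T$. As $y_1$ divides $px_i$ for every $i$, it divides $p$. Therefore $T'\equiv\lambda T$.
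\end{proof}

The second half of the next proof finds linear forms that annihilate a module with few generators. It is in the spirit of Green's linear syzygy theorem \cite{Green}.

\begin{theorem}\label{thm: common}
If $\deg(E\cap E(T'))\ge w_n-e^{n-1}+2$, then $T'\equiv\lambda T$ for some $\lambda\in\C$.
\end{theorem}
\begin{proof}
Let $\gamma$, $K$ and $\bb$ be given by Proposition \ref{pro: lex} for $Y=E\cap E(T')$. Our hypothesis is
\begin{equation}\label{eq: hyp}
\gamma\le e^{n-1}-2.
\end{equation}
Denote by $\bar\omega(y,z)\in H^0(\oo_E(d))$ the restriction of $\omega(y,z)$, and by $W$ the span of all these restrictions. Then $W$ embeds in $K_d$.

We start by showing that $\dim W\le n-2$. The monomial $y_0^my_1$ is the largest one of degree $e$, and it has $me^{n-1}$ nonzero monomial multiples. By \eqref{eq: hyp} it is not in $\bb$, so $\bb$ vanishes in degrees at most $e$. Thus $\dim\bb_d=\dim K_d\ge\dim W$. Assume by contradiction that $\dim W\ge n-1$, so that $\bb$ contains the $n-1$ largest monomials of degree $d$.
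\begin{itemize}
\item If $m\ge2$, these are $y_0^my_1y_i$ for $1\le i\le n-1$. They generate all multiples of $y_0^my_1$ except the $e$ monomials $y_0^my_1y_n^j$. Hence $m\gamma\ge me^{n-1}-e>m(e^{n-1}-2)$.
\item If $m=1$, these are $y_0y_1y_i$ for $2\le i\le n$. They generate all multiples of $y_0y_1$ except $y_0y_1$ itself. Hence $\gamma\ge e^{n-1}-1$.
\end{itemize}
Both conclusions contradict \eqref{eq: hyp}.

If $W=0$, then Lemma \ref{lem: two} applies at once, so assume that $W\ne0$. Choose a general $\ell\in R_1$. It vanishes at no point of $E$, and the linear map $\bar\omega(\ell,\cdot):R_1\to W$ has the largest possible rank. Let $W_\ell\neq0$ be its image and let $N$ be its kernel. We have $\ell\in N$ and $\dim N\ge(n+1)-(n-2)=3$.

Let $y\in N$. Then $\bar\omega(z,y)\in W_\ell$ for every $z\in R_1$, because otherwise $\bar\omega(\ell+\varepsilon z,\cdot)$ would have larger rank for small $\varepsilon\ne0$. By \eqref{eq: koszul},
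\begin{equation}\label{eq: mult}
\frac y\ell\,\bar\omega(\ell,z)=\bar\omega(y,z).
\end{equation}
So multiplication by the function $y/\ell\in H^0(\oo_E)$ is an endomorphism of $W_\ell$. Let $c$ be one of its eigenvalues. After replacing $y$ by $y-c\ell\in N$, this endomorphism has a nonzero element $u_1$ in its kernel.

We claim that it is now the zero map. If not, it has a nonzero element $u_2$ in its image. The $\oo_E$-module generated by $W$ is a twist of the ideal of $Y$ in $E$, so it has length $\gamma$. Consider multiplication by $y/\ell$ on this module. Its kernel contains $\oo_Eu_1$ and its image contains $\oo_Eu_2$. By Remark \ref{rmk: degree d},
\[
\gamma\ge2me^{n-2}\ge e^{n-1},
\]
against \eqref{eq: hyp}. This proves the claim, and \eqref{eq: mult} yields $\bar\omega(y,z)=0$ for every $z$.

We apply this argument to two elements of $N$ which are linearly independent modulo $\ell$. We obtain two linear forms that satisfy the hypothesis of Lemma \ref{lem: two}.
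\end{proof}

The symmetric version follows from Remark \ref{rmk: q}. To finish the proof of Theorem \ref{II}, we exhibit pairs of finite eigenschemes whose intersection has degree exactly
\[
w_n-e^{n-1}+1=e^n+w_{n-2}+1 .
\]
This is less than $w_n$, so the two eigenschemes of each pair are distinct.

\begin{example}\label{ex: sharp}
Let $v_0,\dots,v_n$ be the standard basis. If $h\in R_e$ and $h(v_i)\ne0$, then the tensor $hv_i$ has eigenscheme $V(h)\sqcup\{[v_i]\}$. We also have $E(T)\cap E(T+T')=E(T)\cap E(T')$.
\begin{enumerate}
\item Let $f=x_1^d+\dots+x_n^d$. Then $E(f)$ consists of the scheme $V(x_1^e,\dots,x_n^e)$, of degree $e^n$, and of the $w_{n-1}$ Fermat eigenpoints in the hyperplane $x_0=0$. In the same way $E(f+x_1^d)$ is finite. The intersection of the two eigenschemes consists of $V(x_1^e,\dots,x_n^e)$, of the $w_{n-2}$ eigenpoints with $x_0=x_1=0$, and of $[v_1]$.
\item The threshold is optimal for reduced eigenschemes too. Let $T=(x_0^e,\dots,x_n^e)$ and $h=x_0(x_1^m-x_0^m)$. By Example \ref{ex: Fermat}, $h$ vanishes at exactly $w_n-e^{n-1}$ eigenpoints, and $[v_0]$ is one of the others. For small $\varepsilon\ne0$, the scheme $E(T+\varepsilon hv_0)$ is reduced and finite, and it shares $w_n-e^{n-1}+1$ points with $E(T)$.
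\item If $d$ is even, there are pairs which are both symmetric and reduced. For small $\varepsilon\ne0$ and $1\le i\le n$, let
\[
\varphi_i=\tfrac1dx_i^d-\tfrac\varepsilon2x_i^2q^{m/2},\qquad h_i=x_i(x_i^m-\varepsilon q^{m/2}).
\]
Then $\nabla\varphi_i\equiv h_iv_i$. The form $f=\sum\varphi_i$ has a finite eigenscheme, being a small deformation of the one in (1). Its eigenpoints include the same $w_{n-1}$ points in $x_0=0$. They also include $e^n$ distinct solutions of $h_1=\dots=h_n=0$ near $[v_0]$, because the functions $x_i/\sqrt q$ are local coordinates there. Hence $E(f)$ is reduced. For small $\eta\ne0$ so is $E(f+\eta\varphi_1)$, and the two eigenschemes share $e^n+w_{n-2}+1$ points.
\end{enumerate}
\end{example}

\section{Eigenschemes of special ternary forms}\label{sec: ternary}

In this section $n=2$, and eigenschemes may have any dimension. Let $\mathcal Q$ be the cokernel of $\xx:\oo(-1)\to\oo^{\oplus3}$. Sections of $\mathcal Q(j)$ are triples of forms of degree $j$ modulo $\equiv$, and their zero schemes are the corresponding eigenschemes.

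We denote by $\langle\cdot,\cdot\rangle$ the bilinear form of $q$, and we put $v^\flat=\langle v,\xx\rangle$ for $v\in\C^3$. It will be convenient to use coordinates $x,y,z$ such that $q=x^2+2yz$. In such coordinates $\nabla f=(f_x,f_z,f_y)$. We begin with the gradients of constant direction.

\begin{lemma}\label{lem: zonal}
Suppose that $\nabla\varphi\equiv h\ell v$, where $\varphi$ is a form, $h$ is a nonzero form, $\ell$ is a nonzero linear form and $v\in\C^3\setminus\{0\}$. Then one of the following holds.
\begin{enumerate}
\item\label{z1} $\ell$ is proportional to $v^\flat$ and $h\in\C[v^\flat,q]$.
\item\label{z2} $q(v)\ne0$, the line $V(\ell)$ is one of the two tangents to $V(q)$ through $[v]$, and $h\in\tilde\ell\,\C[v^\flat,q]$, where $V(\tilde\ell)$ is the other tangent.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $v^\flat=x$ or $v^\flat=y$. Since $\nabla\varphi$ is a combination of $v$ and $\xx$, the form $\varphi$ is annihilated by $y\partial_y-z\partial_z$ in the first case and by $y\partial_x-x\partial_z$ in the second. The kernels of these derivations are $\C[x,q]$ and $\C[y,q]$. So $\varphi=\Phi(v^\flat,q)$ for a polynomial $\Phi$, and $h\ell=(\partial_1\Phi)(v^\flat,q)$.

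Up to a constant, $h\ell$ is thus a product of a power of $v^\flat$ and of conics $q-a(v^\flat)^2$ with $a\in\C$. Such a conic is reducible only if $aq(v)=1$, and then it is the pair of tangents through $[v]$. The statement follows, as $\ell$ divides one of the factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{III}]
We first check the two families. Since $\nabla(q^kf)\equiv q^k\nabla f$, we can disregard the factor $q^k$. Let $c=\langle A\xx,\xx\rangle$, with $A$ symmetric and $E(c)$ finite. The eigenspaces of $A$ have dimension one, so $I,A,A^2$ are linearly independent. Put $c'=\langle(A+\varepsilon A^2)\xx,\xx\rangle$ for small $\varepsilon\ne0$. Then $E(c')$ is finite and contains $E(c)$. Both schemes have degree three, so they coincide, while $c'\notin\langle c,q\rangle$. For the second family we may assume that $q=x^2+2yz$. For every $a\in\C$,
\begin{equation}\label{eq: nilp}
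\nabla(xy^j+ay^{j+1})=y^{j-1}\big(y,\,0,\,jx+(j+1)ay\big).
\end{equation}
The ideal of minors is $y^{j-1}(y^2,xy,jx^2-yz)$, which does not depend on $a$.

Conversely, let $E(f')=E(f)$ with $f'\notin\langle f,q^{d/2}\rangle$. By Remark \ref{rmk: q}, the sections of $\mathcal Q(e)$ defined by $f$ and $f'$ are linearly independent. Their zero schemes have the same divisorial part, so we can write them as $h\sigma$ and $h\sigma'$, where $h$ is a form and $\sigma,\sigma'\in H^0(\mathcal Q(i))$ have the same finite zero scheme $Z$. Here $i\ge0$. If $i=0$, then $\sigma$ and $\sigma'$ are constant vectors that represent the same point. If $i\ge2$, they are proportional by Lemma \ref{lem: two}. Hence $i=1$, and $\sigma$ is the class of $A\xx$ for a matrix $A$ whose eigenspaces have dimension one.

The Koszul complex of $\sigma$ gives an exact sequence
\[
0\to\mathcal Q(-2)\to\mathcal Q^\vee\otimes\mathcal Q\to\mathcal I_Z\otimes\mathcal Q(1)\to0.
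\]
As $\mathcal Q$ is simple and $\mathcal Q(-2)\cong\Omega^1_{\p^2}$, we get $h^0(\mathcal I_Z\otimes\mathcal Q(1))\le2$. So $\sigma$ and $\sigma'$ span this space. For every $P\in\C[A]$ the section $P\xx$ vanishes on $Z$, hence $hP\xx\equiv\nabla\varphi$ for some $\varphi\in\langle f,f'\rangle$.

Let $\chi$ be the characteristic polynomial of $A$, which is also its minimal polynomial. For each eigenvalue $a$, the value at $A$ of $\chi(t)/(t-a)$ is a matrix $P$ of rank one. We have $P\xx=\ell v$, where $v$ and $\ell$ are a right and a left eigenvector for $a$. So Lemma \ref{lem: zonal} applies to $h\ell v$. There are three cases.

Assume first that $A$ has a simple eigenvalue, with data $P,v,\ell$. Then $\ell(v)\ne0$. So we are in case \eqref{z1} of the lemma, and $q(v)\ne0$. Let $P',v',\ell'$ be the data of another eigenvalue. We have $\ell(v')=\ell'(v)=0$, and in particular $\langle v,v'\rangle=0$. If $v'$ were in case \eqref{z2}, the tangent line $V(\ell')$ would be spanned by the orthogonal non-isotropic vectors $v$ and $v'$, which is impossible. So $v'$ is in case \eqref{z1} as well. It follows that $P$ and $P'$ are symmetric. Since $I,P,P'$ is a basis of $\C[A]$, also $A$ is symmetric. Moreover $h\in\C[v^\flat,q]\cap\C[v'^\flat,q]=\C[q]$, because $v^\flat$, $v'^\flat$ and $q$ are algebraically independent. By Remark \ref{rmk: q}, $f$ belongs to the first family.

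In the remaining cases $A$ has a single eigenvalue, and we may assume that it is nilpotent. Then $A^2\xx=\ell v$ and $\ell(v)=0$. The matrix $A$ maps $\C^3$ onto $\ker\ell$, it maps $\ker\ell$ onto $\C v$, and $Av=0$. On the affine quadric $q=1$ we have $\langle\xx,\mathrm d\xx\rangle=0$, so the differential form $h\langle A\xx,\mathrm d\xx\rangle=\mathrm df$ is closed. We use $x$ and $y$ as coordinates on the open subset $y\ne0$ of this quadric.

If $q(v)\ne0$, then $v^\flat(v)\ne0$ and we are in case \eqref{z2}. We may take $v=(1,0,0)$ and $\ell$ proportional to $y$. Then $A\xx=(\alpha z+\delta y,0,\beta y)$ with $\alpha\beta\ne0$, and on the quadric $h=zp(x)$ for a polynomial $p\ne0$. Writing $\rho(x)=yz=(1-x^2)/2$, we find
\[
\mathrm df=p\,(\alpha\rho^2y^{-2}+\delta\rho)\,\mathrm dx+\beta p\rho\,\mathrm dy.
\]
Closedness means $-2\alpha p\rho^2y^{-3}=\beta(p\rho)'$. This is impossible, since the right-hand side does not depend on $y$.

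If $q(v)=0$, we are in case \eqref{z1}. We may take $v=(0,0,1)$, so that $\ell$ is proportional to $y$. Then $A\xx=(\alpha y,0,\beta x+\delta y)$ with $\alpha\beta\ne0$, and on the quadric $h=p(y)$. Now
\[
\mathrm df=\alpha yp\,\mathrm dx+(\beta x+\delta y)p\,\mathrm dy,
\]
so $\alpha(yp)'=\beta p$. Hence $p$ is a scalar multiple of $y^{j-1}$ and $\beta=j\alpha$, for some $j\ge1$. Thus $h$ is a scalar multiple of $q^ky^{j-1}$. By \eqref{eq: nilp} and Remark \ref{rmk: q}, $f$ is proportional to $q^ky^j(x+ay)$ for some $a\in\C$, modulo $q^{d/2}$. This form is in the first family if $j=1$ and in the second one if $j\ge2$.
\end{proof}

\begin{remark}
For $n\ge3$ an eigenscheme may have components which are neither points nor hypersurfaces. We have not obtained a classification for forms with such components.
\end{remark}

\section{Characterization of partial configurations of eigenpoints}\label{sec: char}

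We close with a converse to Theorem \ref{thm: hyp} in the plane. Schemes of degree exactly $d^2-d+1$ are treated in \cite[Theorem C]{BGV} and, as singular schemes of foliations, in \cite{CO1}. For smaller degrees we replace the numerical character used in \cite{BGV} by a standard estimate, of the kind given by du Plessis and Wall for Jacobian ideals \cite{dPW}.

\begin{lemma}\label{lem: net}
Let $Z'\subseteq\p^2$ be defined by three linearly independent forms of degree $\delta$ without a common factor. Then $\deg Z'\le\delta^2-\delta+1$. If the forms have no linear syzygy, then $\deg Z'\le\delta^2-2\delta+4$.
\end{lemma}
\begin{proof}
The kernel $\mathcal N$ of $\oo^{\oplus3}\to\mathcal I_{Z'}(\delta)$ is a bundle of rank two, with $c_1=-\delta$ and $c_2=\delta^2-\deg Z'$. If it is semistable, then Schwarzenberger's inequality $c_1^2\le4c_2$ (see \cite[Chapter II, \S1]{OSS}) gives $c_2\ge\delta^2/4\ge\max\{\delta-1,2\delta-4\}$.

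Otherwise, the least $j$ such that $H^0(\mathcal N(j))\ne0$ satisfies $j<\delta/2$. A nonzero section of $\mathcal N(j)$ has finitely many zeros, so $0\le c_2(\mathcal N(j))=c_2-j(\delta-j)$. We have $j\ge1$ because the forms are independent, and $j\ge2$ if there is no linear syzygy. This gives $c_2\ge\delta-1$ and $c_2\ge2\delta-4$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IV}]
The three minors defining a finite eigenscheme are linearly independent, since otherwise it would have degree $d^2$. So condition (1) is necessary. Condition (2) is necessary by Theorem \ref{I}. Uniqueness follows from Theorem \ref{II}, whose threshold for $n=2$ is $d^2-2d+4$.

Assume now that (1) and (2) hold, and take linearly independent $f_0,f_1,f_2\in I_Z(d)$. For every form $c$ we have
\begin{equation}\label{eq: res}
\deg Z=\deg(Z\cap V(c))+\deg V(I_Z:c).
\end{equation}
Suppose that the greatest common divisor $c$ of the $f_i$ has degree $k\ge1$. Then $k\le d-1$, and the forms $f_i/c$ belong to $I_Z:c$. By \eqref{eq: res} and Lemma \ref{lem: net},
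\[
\deg Z\le k(d-1)+1+(d-k)^2-(d-k)+1=d^2-d+2-k(d-k)\le d^2-2d+3,
\]
a contradiction. So the $f_i$ define a finite scheme $Z'\supseteq Z$. Since $\deg Z'\ge d^2-2d+5$, Lemma \ref{lem: net} provides a nonzero linear syzygy $l_0f_0+l_1f_1+l_2f_2=0$.

If the $l_i$ are linearly dependent, then after a change of basis of $\langle f_0,f_1,f_2\rangle$ we have $l_2=0$. The forms $l_0$ and $l_1$ are independent because $f_0$ and $f_1$ are. So $f_0=l_1c$ and $f_1=-l_0c$ for a form $c$ of degree $d-1$. Then \eqref{eq: res} gives $\deg Z\le(d-1)^2+2=d^2-2d+3$, again a contradiction.

Hence, after a change of basis, $x_0f_0+x_1f_1+x_2f_2=0$. By exactness of the Koszul complex of $x_0,x_1,x_2$ (see \cite[Lemma 3.9]{BGV}), the $f_i$ are, up to sign, the minors of a tensor $T$ of order $d$. Thus $Z\subseteq Z'=E(T)$.
\end{proof}

\end{document}
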